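\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}[Le]{Proposition}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Le]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Homogeneous $G_2$-structures]{A short proof of the classification of
spaces with a homogeneous $G_2$-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reidegeld listed the compact spaces $G/H$ with an invariant $G_2$-structure
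and showed that each of them has an invariant cosymplectic one. We give a
simpler proof. The list follows from one linear relation among the weights of
the isotropy representation. The cosymplectic structures are obtained for all
spaces at once, by maximizing a linear function on a compact set.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a short proof of Reidegeld's
classification \cite{Reid} of the transitive group actions on compact
seven-manifolds which preserve a $G_2$-structure, together with his result
that each such action preserves a cosymplectic $G_2$-structure.

The compact, simply connected, homogeneous nearly parallel $G_2$-manifolds had
been found earlier by Friedrich, Kath, Moroianu, and Semmelmann \cite{FKMS}.
L\^e and Munir \cite{LeMunir} gave a classification of invariant
$G_2$-structures which also allows disconnected isotropy groups. Cosymplectic
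structures are of interest because they are the initial data of Hitchin's
evolution equation \cite{Hitchin} for parallel $\text{Spin}(7)$-structures.
The statement we prove is the main theorem of \cite{Reid}:

\begin{Thm} \label{MainThm}
Let $G$ be a connected Lie group and $H$ a closed, connected subgroup such
that $G/H$ is compact and seven-dimensional. Suppose that $G$ acts almost
effectively, i.e.\ with finite kernel, and preserves a $G_2$-structure.
\begin{enumerate}
\item If $G/H$ is covered by a product of a circle and a homogeneous space,
then up to a covering it appears in the following table:

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
 & $G$ & $H$ & $G/H$ \\ \hline\hline
R1 & $U(1)^7$ & $\{e\}$ & $T^7$ \\
R2 & $SU(2)\times U(1)^4$ & $\{e\}$ & $S^3\times T^4$ \\
R3 & $SU(2)^2\times U(1)$ & $\{e\}$ & $S^3\times S^3\times S^1$ \\
R4 & $SU(2)^2\times U(1)^2$ & $U(1)$ & $S^3\times S^3\times S^1$ \\
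R5 & $SU(2)^2\times U(1)^2$ & $U(1)$ & $SU(2)^2/U(1)\times T^2$ \\
R6 & $SU(2)^3\times U(1)$ & $SU(2)$ & $S^3\times S^3\times S^1$ \\
R7 & $SU(3)\times U(1)^2$ & $SU(2)$ & $S^5\times T^2$ \\
R8 & $SU(3)\times U(1)$ & $U(1)^2$ & $SU(3)/U(1)^2\times S^1$ \\
R9 & $Sp(2)\times U(1)$ & $Sp(1)\times U(1)$ & $\mathbb{CP}^3\times S^1$ \\
R10 & $G_2\times U(1)$ & $SU(3)$ & $S^6\times S^1$ \\ \hline
\end{tabular}
\end{center}
\smallskip

\item Otherwise, up to a covering it appears in the following table:

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
 & $G$ & $H$ & $G/H$ \\ \hline\hline
I1 & $SU(3)$ & $U(1)$ & $N^{k,l}$ \\
I2 & $SO(5)$ & $SO(3)$ & $V^{5,2}$ \\
I3 & $Sp(2)$ & $Sp(1)$ & $S^7$ \\
I4 & $SO(5)$ & $SO(3)$ & $B^7$ \\
I5 & $SU(2)^3$ & $U(1)^2$ & $Q^{1,1,1}$ \\
I6 & $SU(3)\times U(1)$ & $U(1)^2$ & $N^{k,l}$ \\
I7 & $SU(3)\times SU(2)$ & $SU(2)\times U(1)$ & $M^{1,1,0}$ \\
I8 & $SU(3)\times SU(2)$ & $SU(2)\times U(1)$ & $N^{1,1}$ \\
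I9 & $Sp(2)\times U(1)$ & $Sp(1)\times U(1)$ & $S^7$ \\
I10 & $Sp(2)\times Sp(1)$ & $Sp(1)\times Sp(1)$ & $S^7$ \\
I11 & $SU(4)$ & $SU(3)$ & $S^7$ \\
I12 & $\text{\upshape Spin}(7)$ & $G_2$ & $S^7$ \\ \hline
\end{tabular}
\end{center}
\smallskip

\item Conversely, every space in the two tables carries a $G$-invariant
$G_2$-structure, and even a $G$-invariant cosymplectic one.
\end{enumerate}
\end{Thm}

Here ``up to a covering'' means that the pairs of Lie algebras $(\g,\h)$ are
isomorphic. The embeddings $\h\subseteq\g$ are specified in Section
\ref{PairSec}. The Aloff--Wallach space $N^{k,l}$ is the quotient of $SU(3)$
by the circle with Lie algebra $\un(1)_{k,l}=\R\, i\diag(k,l,-k-l)$, where
$(k,l)\in\mathbb{Z}^2\setminus\{0\}$. The Stiefel manifold $V^{5,2}$ and the
Berger space $B^7$ are the quotients of $SO(5)$ by the standard and by the
irreducible $SO(3)$.

The classifications in \cite{Reid} and \cite{LeMunir} start from a list of the
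subgroups of $G_2$, which rests on Dynkin's work \cite{Dynkin}, and compare
isotropy representations with that list. In \cite{Reid}, the cosymplectic
structures are then supplied space by space. This uses the known homogeneous
nearly parallel and nearly K\"ahler structures, the dimensions of certain
spaces of Killing spinors, hypersurfaces in flat spaces, and an explicit
calculation for R5.

Our proof needs none of these ingredients. It has three steps. In Sections
\ref{G2Sec} and \ref{HomSec}, an argument of Chenevier \cite{Chen} shows that
an invariant $G_2$-structure exists if and only if the three isotropy weights
satisfy $a\pm b\pm c=0$. In Sections \ref{PairSec} and \ref{RedSec}, we solve
this equation, which gives both tables in one pass. This step is still an
enumeration, and we keep from \cite{Reid} the idea of running through the
possible $\h$ and restricting $\g$ by its dimension and by the zero weights.
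In Section \ref{CosympSec}, we construct the cosymplectic structures without
using the classification. The closing remark of \cite{Reid} suggests that such
a direct argument should exist.

\section{The group $G_2$ and its subgroups}
\label{G2Sec}

The group $G_2\subseteq SO(7)$ is the stabilizer in $GL(7,\R)$ of
\[
\omega_0=dx^{123}+dx^{145}-dx^{167}+dx^{246}+dx^{257}+dx^{347}-dx^{356}\:.
\]
We use a second classical description of it (see \cite{Br}, \cite{FKMS}). The
group $\text{Spin}(7)$ acts transitively on the unit sphere of its real spin
representation $\Delta\cong\R^8$, and the stabilizers of the unit vectors
project isomorphically onto the conjugates of $G_2$ in $SO(7)$.

Let $\h$ be a subalgebra of $\so(7)$ and $\s$ a Cartan subalgebra of $\h$.
There are real linear forms $a,b,c$ on $\s$ such that $\s$ acts on $\C^7$ with
the eigenvalues $0,\pm ia,\pm ib,\pm ic$. We omit the factor $i$ from all
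weights and roots, and call $(a,b,c)$ the \textit{weight triple}. It is
defined up to order and signs.

\begin{Le} \label{WeightLe}
A connected Lie subgroup $H\subseteq SO(7)$ is conjugate to a subgroup of
$G_2$ if and only if, for some choice of signs,
\begin{equation} \tag{$*$} \label{star}
a\pm b\pm c=0\:.
\end{equation}
\end{Le}

\begin{proof}
The group $H$ is conjugate to a subgroup of $G_2$ if and only if $\h$
annihilates a nonzero vector of $\Delta$. The weights of $\Delta$ are
$\frac12(\pm a\pm b\pm c)$. If there is such a vector, one of them vanishes.

Conversely, let $a+b+c=0$. The weights of $\Delta$ are then
$0,0,\pm a,\pm b,\pm c$. A unitary representation of $\h$ is determined by its
weights, so $\Delta\otimes\C\cong\C\oplus\C^7$ with a trivial first summand.
Hence $\h$ annihilates a nonzero vector of $\Delta\otimes\C$, and therefore
one of $\Delta$.
\end{proof}

\begin{Rem}
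This comparison of characters is taken from the introduction of \cite{Chen},
where it is carried out for arbitrary subgroups of $\text{Spin}(7)$.
\end{Rem}

\section{Some remarks on homogeneous $G_2$-structures}
\label{HomSec}

\begin{Def}
A \textit{$G_2$-structure} on a seven-manifold is a three-form $\omega$ which
at each point is the pull-back of $\omega_0$ by a linear isomorphism. The
pull-back of the Euclidean metric is the \textit{associated metric}. We call
$\omega$ \textit{cosymplectic} if $d\ast\omega=0$, or equivalently if its
codifferential $\delta\omega$ vanishes.
\end{Def}

Let $G/H$ be compact and connected, and let $G$ act almost effectively and
preserve a metric, for example the one associated to an invariant
$G_2$-structure. The isometry group is compact and its Lie algebra contains
$\g$. Thus $\g$ carries an $\text{Ad}(G)$-invariant scalar product $q$, and
$\g$ and $\h$ are compact Lie algebras.

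We identify the tangent space at the origin with $\m=\h^\perp$, so that
$G$-invariant forms on $G/H$ are $H$-invariant forms on $\m$. An isometry is
determined by its value and its differential at one point. Therefore $H$ acts
on $\m$ with finite kernel. In particular, $\h$ contains no nonzero ideal of
$\g$. The weight triple of $\m$ does not depend on the choice of an invariant
metric, so Lemma \ref{WeightLe} gives:

\begin{Le} \label{HomLe}
If in this situation $G/H$ is seven-dimensional and $H$ is connected, then
$G/H$ has a $G$-invariant $G_2$-structure if and only if the weight triple of
$\m$ satisfies \eqref{star}.
\end{Le}

Besides the list of the compact simple Lie algebras and their smallest
representations, for which we refer to \cite{BtD}, we use three elementary
facts.

\begin{enumerate}
\item[(A)] Extend $\s$ to a Cartan subalgebra of $\g$. The nonzero weights of
$\m$ are the nonzero restrictions to $\s$ of the roots of $\g$, with one copy
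of each root of $\h$ removed.

\item[(B)] Two homomorphisms from a compact Lie algebra to $\su(n)$,
$\spl(n)$, or $\so(2n+1)$ are conjugate if the corresponding representations
on $\C^n$, $\C^{2n}$, or $\C^{2n+1}$ are equivalent.

\item[(C)] Write $\g=\g'\oplus\z$, where $\g'$ is semisimple and $\z$ is the
center, and let $G'\subseteq G$ be the compact connected subgroup with Lie
algebra $\g'$. Since $\h\cap\z=0$, the algebra $\h$ is the graph of a
homomorphism $\lambda:\bar\h\to\z$ defined on a subalgebra
$\bar\h\subseteq\g'$. The weight triple depends only on $\bar\h$. Up to
$GL(\z)\subseteq\text{Aut}(\g)$, the map $\lambda$ is determined by its
kernel, which is the Lie algebra of the closed subgroup $K=G'\cap H$.
Splitting off a complement of the image of $\lambda$ in $\z$, we see that up
to a covering
\[
G/H=G'/K\times T^d,\qquad d=\dim\operatorname{coker}\lambda\:.
\]
\end{enumerate}

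\section{The possible pairs of Lie algebras}
\label{PairSec}

Let $G/H$ be as in Theorem \ref{MainThm}, so that \eqref{star} holds.

\begin{Le} \label{CandLe}
The algebras $\h$ and $\g$ are among the following:
\begin{center}
\begin{tabular}{|l|r|l|}
\hline
$\h$ & $\dim\g$ & $\g$ \\ \hline\hline
$0$ & $7$ & $7\un(1)$,\quad $\su(2)\oplus4\un(1)$,\quad $2\su(2)\oplus\un(1)$
\\ \hline
$\un(1)$ & $8$ & $\su(3)$,\quad $2\su(2)\oplus2\un(1)$ \\
$\su(2)$ & $10$ & $\spl(2)$,\quad $\su(3)\oplus2\un(1)$,\quad
$3\su(2)\oplus\un(1)$ \\ \hline
$2\un(1)$ & $9$ & $\su(3)\oplus\un(1)$,\quad $3\su(2)$ \\
$\su(2)\oplus\un(1)$ & $11$ & $\spl(2)\oplus\un(1)$,\quad
$\su(3)\oplus\su(2)$ \\
$2\su(2)$ & $13$ & $\spl(2)\oplus\su(2)$ \\
$\su(3)$ & $15$ & $\su(4)$,\quad $\g_2\oplus\un(1)$ \\
$\spl(2)$ & $17$ & $\g_2\oplus\su(2)$ \\
$\g_2$ & $21$ & $\so(7)$,\quad $\spl(3)$ \\ \hline
\end{tabular}
\end{center}
\end{Le}

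\begin{proof}
Since $\h$ acts faithfully on $\m$, the forms $a,b,c$ span $\s^*$. By
\eqref{star}, $\rank\h\leq2$, which gives the first column. The centralizer of
$\s$ in $\g$ is $\s\oplus\m_0$, where $\m_0$ is the zero weight space, and it
contains a Cartan subalgebra of $\g$. If $\rank\h=1$, at most one of $a,b,c$
vanishes, so $\dim\m_0\leq3$ and $\rank\g\leq4$. If $\rank\h=2$, none of them
vanishes, so $\dim\m_0=1$ and $\rank\g=3$. The compact simple Lie algebras of
dimension at most $21$ are $\su(2)$, $\su(3)$, $\spl(2)$, $\g_2$, $\su(4)$,
$\so(7)$, and $\spl(3)$. The last column lists all sums of these and of copies
of $\un(1)$ which have the required rank and the dimension $\dim\h+7$.
\end{proof}

We now determine exactly which embeddings $\h\subseteq\g$ satisfy
\eqref{star}. All weight triples are read off with (A).

\underline{$\h$ is abelian:} For $\h=0$ we obtain R1, R2, and R3.

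Let $\g'=\su(3)$. Its roots $x_1-x_2$, $x_2-x_3$, $x_3-x_1$ add up to zero, so
\eqref{star} always holds. For $\h=\un(1)$ we obtain I1. For $\h=2\un(1)$, the
algebra $\bar\h$ is a Cartan subalgebra of $\su(3)$. Either $\lambda=0$, which
is R8, or $\ker\lambda=\un(1)_{k,l}$, which is I6.

In the remaining cases, $\g'=n\,\su(2)$ with $n\in\{2,3\}$, and $\bar\h$ is a
hyperplane in a Cartan subalgebra. Let $\pm2x_j$ be the roots of the $j$-th
summand. The weight triple is $(2x_1,2x_2,0)$ or $(2x_1,2x_2,2x_3)$. The sign
of each $x_j$ can be changed by a conjugation, so \eqref{star} says that
$\bar\h$ is the hyperplane $x_1+\ldots+x_n=0$. For $n=3$ this is I5. For $n=2$
it is R4 if $\lambda\neq0$, and R5 if $\lambda=0$.

\underline{$\h=\su(2)$ or $\su(2)\oplus\un(1)$:} Let $\pm2x$ be the roots of
$\h$. Consider a homomorphism from $\h$ to $\su(3)$ or $\spl(2)$ which is
nonzero on $\su(2)$. By (B), its restriction to $\su(2)$ is determined by the
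dimensions of the irreducible summands of $\C^3$ or $\C^4$. In the symplectic
case, each odd dimension occurs an even number of times. This leaves the five
lines of the table below. By Schur's lemma, the centralizers of $\su(2)$ are
$\un(1)$, $0$, $\spl(1)$, $\so(2)$, and $0$. They have rank at most one. Up to
conjugation, the homomorphism is thus given on the center of $\h$ by one
linear form $y$, which we extend by zero on $\su(2)$. In lines (b) and (e) we
have $y=0$. The last column shows the restricted roots of the target, up to
sign and with one copy of $2x$ removed.

\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
 & target & summands & image of $\s$ & remaining roots \\ \hline\hline
(a) & $\su(3)$ & $2+1$ & $i\diag(y+x,y-x,-2y)$ & $3y+x,\ 3y-x$ \\
(b) & $\su(3)$ & $3$ & $i\diag(2x,0,-2x)$ & $2x,\ 4x$ \\
(c) & $\spl(2)$ & $2+1+1$ & $i\diag(x,y)$ & $y+x,\ y-x,\ 2y$ \\
(d) & $\spl(2)$ & $2+2$ & $i\diag(y+x,y-x)$ & $2y+2x,\ 2y-2x,\ 2y$ \\
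(e) & $\spl(2)$ & $4$ & $i\diag(3x,x)$ & $2x,\ 4x,\ 6x$ \\ \hline
\end{tabular}
\end{center}

Here $\spl(2)$ consists of quaternionic matrices, and its roots on
$i\diag(t_1,t_2)$ are $\pm2t_1$, $\pm2t_2$, $\pm t_1\pm t_2$.

First let $\h=\su(2)$, so that $y=0$ and $\lambda=0$.
\begin{itemize}
\item $\g=\spl(2)$. The triples $(x,x,0)$, $(2x,2x,0)$, $(2x,4x,6x)$ of (c),
(d), (e) all satisfy \eqref{star}. They give I3, I2, and I4.

\item $\g=\su(3)\oplus2\un(1)$. The triple $(x,x,0)$ of (a) gives R7. The
triple $(2x,4x,0)$ of (b) violates \eqref{star}.

\item $\g=3\su(2)\oplus\un(1)$. Up to an automorphism, $\h$ is the diagonal in
$j$ of the three simple summands. The triple consists of $j-1$ copies of $2x$
and zeros. At most one entry vanishes, so $j=3$. Then \eqref{star} holds and
we obtain R6.
\end{itemize}

Now let $\h=\su(2)\oplus\un(1)$.
\begin{itemize}
\item $\g=\spl(2)\oplus\un(1)$. Since $\h\cap\z=0$, we have $y\neq0$, which
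excludes (e). Line (d) violates \eqref{star}, since the three terms $2y$
cannot cancel. Line (c) satisfies it, and gives R9 if $\lambda=0$ and I9 if
$\ker\lambda=\su(2)$.

\item $\g=\su(3)\oplus\su(2)$. The subalgebra $[\h,\h]$ is not an ideal of
$\g$, so the projection to $\su(3)$ is of type (a) or (b). The third weight is
the root of the second summand of $\g$.

If $[\h,\h]$ projects onto that summand, the center of $\h$ lies in $\su(3)$.
Then $y\neq0$ and we are in line (a). The triple $(3y+x,3y-x,2x)$ satisfies
\eqref{star}. The group $SU(3)$ acts transitively with isotropy algebra
$\un(1)_{1,1}$, and we obtain I8.

Otherwise the third weight is $2z$ for a linear form $z$ on the center of
$\h$. The triple $(2x,4x,2z)$ violates \eqref{star}. The triple
$(3y+x,3y-x,2z)$ satisfies it exactly if $z=\pm3y$, and the two signs are
conjugate. The center of $\h$ is then spanned by
$(i\diag(1,1,-2),\,i\diag(3,-3))$. This is I7.
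\end{itemize}

\underline{$\h=2\su(2)$:} The projection of $\h$ to $\spl(2)$ is injective,
since a nonzero kernel would be the ideal $\su(2)$ of $\g$. The faithful
four-dimensional representations of $\h$ are $\C^2\oplus\C^2$ and
$\C^2\otimes\C^2$, and only the first is symplectic. Thus the image is
$\spl(1)\oplus\spl(1)$, with roots $\pm2x,\pm2y$. Up to conjugation, the
projection to $\su(2)$ is either zero or the projection to the first summand.
The triples are $(x+y,x-y,0)$ and $(x+y,x-y,2x)$. Only the second satisfies
\eqref{star}, and it gives I10.

\underline{$\h=\su(3)$ or $\spl(2)$:} If $\g=\su(4)$, then $\h=\su(3)$ acts on
$\C^4$ as $\C^3\oplus\C$ or its dual, so it is the standard subalgebra. We
have $\m=\C^3\oplus\R$, and the weights of $\C^3$ add up to zero. This is I11.

In the other two cases, $\h$ lies in the summand $\g_2$, because it is simple
and larger than the other summand. Since the ranks agree, its roots form a
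closed subsystem of the roots of $\g_2$. No two roots of $\g_2$ enclose the
angle $\pi/4$, which excludes $\spl(2)$. The six short roots are not a closed
subsystem, so $\su(3)$ belongs to the six long roots. The nonzero weights of
$\m$ are then the short roots. They form a regular hexagon and hence satisfy
\eqref{star}. This is R10.

\underline{$\h=\g_2$:} The only nontrivial representation of $\g_2$ of
dimension at most seven is the standard one. This excludes $\spl(3)$ and
determines the embedding into $\so(7)$. It also shows that $\m$ is the
standard representation, so \eqref{star} holds. This is I12.

We have obtained exactly the rows of the two tables. Each of them is realized
by a compact group and a closed connected subgroup; if $\lambda\neq0$, we take
for $\lambda$ the differential of a character. Since \eqref{star} holds in
every row, Lemma \ref{HomLe} provides an invariant $G_2$-structure on each of
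these spaces.

\section{The reducible and the irreducible case}
\label{RedSec}

The number $d$ from (C) is positive in R1--R10 and zero in I1--I12. We check
that this agrees with the division in Theorem \ref{MainThm}, for every space
$G/H$ with the given Lie algebras.

If $d=0$, the compact semisimple group $G'$ acts transitively. Then
$\pi_1(G/H)$ is finite, and no covering of $G/H$ has a circle as a factor.

Let $d>0$. In R1--R10, the image of $\s$ in a Cartan subalgebra of $\so(7)$ is,
up to order and signs, zero, the line $a+b=c=0$, or the plane $a+b+c=0$. It
therefore generates a compact torus. The image of $H$ in $SO(7)$ is the
product of this torus and a compact semisimple group. So $H$ is compact, and
hence so is $G$. The quotient $G/G'H$ is a torus of dimension $d$. Thus there
is a nontrivial character $\chi:G\to U(1)$ which is trivial on $H$. Let $G_1$
be the identity component of $\ker\chi$, and choose a central circle
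$S^1\subseteq G$ on which $\chi$ is nontrivial. Then $G_1\times S^1\to G$ is a
finite covering, and it induces an equivariant covering
$G_1/H\times S^1\to G/H$.

This proves the first two parts of Theorem \ref{MainThm}.

\section{Existence of cosymplectic $G_2$-structures}
\label{CosympSec}

The following proposition completes the proof of the third part. It is
independent of the preceding two sections, and $H$ need not be connected.

\begin{Pro} \label{CosympPro}
Let $G$ act almost effectively on the compact, connected space $G/H$ and
preserve a $G_2$-structure. For every $\text{\upshape Ad}(G)$-invariant scalar
product $q$ on $\g$, there is a $G$-invariant cosymplectic $G_2$-structure
whose associated metric is $q|_\m$.
\end{Pro}

\begin{proof}
The metric of the given structure can be written as $q(A\cdot,A\cdot)$, where
$A:\m\to\m$ is symmetric and positive and commutes with $H$. Pulling the
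structure back by $A^{-1}$, we obtain an invariant $G_2$-structure $\omega_1$
with associated metric $q|_\m$. We use this metric from now on.

Let $C$ be the group of all elements of $SO(\m)$ which commute with $H$. The
orbit of $\omega_1$ under $C$ is compact and consists of invariant
$G_2$-structures with the same metric. Since $q$ is invariant,
\[
T(X,Y,Z):=q([X,Y],Z)
\]
is a three-form on $\m$. \textit{Choose $\omega$ in the orbit such that
$\langle\omega,T\rangle$ is maximal.} We show that $\beta:=\delta\omega$
vanishes.

The two-form $\beta$ is $G$-invariant. Hence $\beta(X,Y)=q(BX,Y)$ for a
skew-symmetric $B:\m\to\m$ which commutes with $H$, and $e^{tB}\in C$ for all
$t\in\R$. The formula for the exterior derivative of an invariant form gives
\begin{align*}
d\beta(X,Y,Z)
&=-\beta([X,Y]_\m,Z)-\beta([Y,Z]_\m,X)-\beta([Z,X]_\m,Y)\\
&=T(X,Y,BZ)+T(BX,Y,Z)+T(X,BY,Z)\:.
\end{align*}
In other words, $d\beta=\frac{d}{dt}\big|_{t=0}(e^{tB})^*T$. By the choice of
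$\omega$,
\[
\langle\omega,d\beta\rangle
=\frac{d}{dt}\Big|_{t=0}\big\langle(e^{-tB})^*\omega,T\big\rangle=0\:.
\]
By invariance this holds at every point of $G/H$. Therefore
\[
\int_{G/H}|\delta\omega|^2=\int_{G/H}\langle\omega,d\beta\rangle=0\:.
\qedhere
\]
\end{proof}

\begin{Rem}
The form $-T$ is the torsion of the canonical connection of $G/H$. By the work
of Friedrich and Ivanov \cite{FrIv}, a $G_2$-structure which is parallel for a
metric connection with skew torsion is cosymplectic exactly if the torsion has
no component in the seven-dimensional summand of $\bigwedge^3$. The critical
point equation above is a form of this condition. $G_2$-structures with
parallel skew torsion have been studied by Friedrich \cite{Fr}, who works with
eigenspinors of the torsion, and by Moroianu and Semmelmann \cite{MoSe}. We do
not know of an earlier use of the maximization argument for the present
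purpose. Since it allows disconnected $H$, it also applies to all spaces with
an invariant $G_2$-structure in the list of L\^e and Munir \cite{LeMunir}.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BtD} T.~Br\"ocker, T.~tom Dieck: \textit{Representations of compact
Lie groups}. Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{Br} R.~L.~Bryant: Metrics with exceptional holonomy. \textit{Ann. of
Math.} 126 (1987), 525--576.

\bibitem{Chen} G.~Chenevier: Subgroups of $\text{Spin}(7)$ or $SO(7)$ with
each element conjugate to some element of $G_2$ and applications to
automorphic forms. \textit{Doc. Math.} 24 (2019), 95--161. arXiv:1606.02991.

\bibitem{Dynkin} E.~B.~Dynkin: Semisimple subalgebras of semisimple Lie
algebras. \textit{Amer. Math. Soc. Transl.} (2) 6 (1957), 111--244.

\bibitem{Fr} Th.~Friedrich: $G_2$-manifolds with parallel characteristic
torsion. \textit{Differential Geom. Appl.} 25 (2007), 632--648.
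arXiv:math/0604441.

\bibitem{FrIv} Th.~Friedrich, S.~Ivanov: Parallel spinors and connections with
skew-symmetric torsion in string theory. \textit{Asian J. Math.} 6 (2002),
303--335. arXiv:math/0102142.

\bibitem{FKMS} Th.~Friedrich, I.~Kath, A.~Moroianu, U.~Semmelmann: On nearly
parallel $G_2$-structures. \textit{J. Geom. Phys.} 23 (1997), 259--286.

\bibitem{Hitchin} N.~Hitchin: Stable forms and special metrics.
\textit{Contemp. Math.} 288 (2001), 70--89.

\bibitem{LeMunir} H.~V.~L\^e, M.~Munir: Classification of compact homogeneous
spaces with invariant $G_2$-structures. \textit{Adv. Geom.} 12 (2012),
303--328. arXiv:0912.0169.

\bibitem{MoSe} A.~Moroianu, U.~Semmelmann: $G_2$-structures with parallel
skew-symmetric torsion. arXiv:2510.02899.

\bibitem{Reid} F.~Reidegeld: Spaces admitting homogeneous $G_2$-structures.
\textit{Differential Geom. Appl.} 28 (2010), 301--312. arXiv:0901.0652.

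\end{thebibliography}

\end{document}
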